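\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{A short proof of the weak${}^*$ compactness\\ of semimartingale measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiiski proved that Stricker's uniform tightness condition makes the sequential closure of a family of semimartingale measures a weak${}^*$ compact set of semimartingale measures, for any regular path topology between the Meyer-Zheng topology and the $S$-topology. We give a short proof, for all dimensions and time horizons, that starts from the definitions of these two topologies. Tightness comes from expanding a square, and stability from averaging over a shift of time. The only theory of weak convergence needed is the classical one for metric spaces.
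\end{abstract}

\noindent\textbf{Keywords and phrases.} Semimartingale measure, uniform tightness, Meyer-Zheng topology, $S$-topology, weak${}^*$ compactness

\medskip
\noindent\textbf{AMS subject classification codes.} 60B10, 60G48, 60B05, 54D30

\section{Introduction}

A c\`adl\`ag adapted process is a semimartingale exactly when the integrals of elementary integrands bounded by one are bounded in probability. Stricker's condition (UT) asks for this bound uniformly over a family of laws. The main theorem of Kiiski \cite[Theorem~3.2]{kiiski} says that the sequential closure of such a family is weak${}^*$ compact, is sequentially weak${}^*$ compact, and contains only laws of semimartingales.

The theorem builds on the work of Meyer and Zheng \cite{mz}, Stricker \cite{stricker}, Jakubowski, M\'emin and Pag\`es \cite{jmp}, and Jakubowski \cite{j97}, \cite{j18}. Its proof in \cite{kiiski} has three parts. Tightness is obtained from Stricker's upcrossing estimates and Jakubowski's characterization of the $S$-compact sets. Compactness is deduced through the strict topology and the theory of Souslin and angelic spaces. For stability, a non-metric Skorokhod representation gives a subsequence whose finite-dimensional distributions converge on a dense set of times, and the integrands are then rebuilt from continuity sets of the limit law, as in \cite{jmp}. Jakubowski's recent theory of submetric spaces \cite{j23}, \cite{j26a}, \cite{j26b} offers a lighter framework for the second part, in which regularity plays no role.

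Our objective is to replace each of the three parts with a direct argument.
\begin{enumerate}[(1)]
\item \emph{Tightness.} Expanding a square bounds the number of steps needed to follow a path with a given accuracy. The compact sets then come from the Bolzano-Weierstrass theorem. Neither upcrossings nor a quoted criterion of $S$-compactness is needed.
\item \emph{Compactness.} We apply Prokhorov's theorem for the Meyer-Zheng metric. One use of Tietze's theorem shows that the weak${}^*$ topology adds no open sets on the resulting compact set.
\item \emph{Stability.} A shift of time maps elementary integrals to elementary integrals. Averaging over the shift makes their tail probabilities lower semicontinuous in the law. No subsequence, set of good times, continuity set or almost sure representation is involved.
\end{enumerate}

The individual devices have earlier sources. Meyer and Zheng average over a shift to pass a bound on the conditional variation to the limit; see \cite[Theorem~4]{mz} and \cite[Proposition~4.12]{kiiski}. We apply their idea to the indicator of a tail event, so that no integrability is required. The estimate of the supremum is Stricker's, and expanding the square is the usual way to bound a quadratic variation under (UT); cf.\ \cite{jmp}. Approximation by step functions followed by a diagonal extraction is due to Jakubowski \cite{j97}, \cite[Section~4]{j18}, and Lemma~\ref{lem:compact} is a form of the sufficiency half of his criterion. That a compact set carries the topology of any weaker metric is the basic principle of \cite{j26a}, and the Tietze argument is standard. Our contribution is to combine these devices so that the intermediate theory can be left out. No result of the papers just named is used for any of the three steps.

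Section~\ref{sec:pre} fixes the setting and states the textbook results that we use. Section~\ref{sec:main} states the theorem. Section~\ref{sec:proofs} proves it, using one deterministic lemma that is proved in Section~\ref{sec:compact}. The two path topologies are defined in Appendix~\ref{sec:app}.

\subsubsection*{Conventions and notations}

$|x|$ and $x\cdot y$ denote the Euclidean norm and inner product on $\R^d$.

$\lambda$ denotes the Lebesgue measure on $[0,1]$.

$I$ denotes either $[0,T]$, with $0<T\leq\infty$, or $[0,\infty)$, in which case $T:=\infty$.

$t\oplus u:=(t+u)\wedge T\in I$, for $t\in I$ and $0\leq u<\infty$.

$\N:=\{1,2,\dots\}$ and $\inf\emptyset:=\infty$.

\section{C\`adl\`ag semimartingales as measures}
\label{sec:pre}

The setting is that of \cite{kiiski}.

\subsection{The canonical space}

Let $\D$ be the space of c\`adl\`ag paths $\omega:I\to\R^d$. For $I=[0,\infty]$, this means the product $\D([0,\infty);\R^d)\times\R^d$, whose last factor carries $\omega(\infty)$. We put
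\[
X_t(\omega):=\omega(t),\qquad \F^o_t:=\sigma(X_s:s\leq t),\qquad \F_t:=\bigcap_{u>0}\F^o_{t\oplus u},\qquad t\in I.
\]
The set of probability measures on $\F_T=\sigma(X_t:t\in I)$ is denoted by $\PP(\D)$.

\subsection{Semimartingale measures}

For $t\in I$, let $\cG_t$ be the set of \emph{elementary integrals}
\begin{equation}
\label{eq:G}
G=h\cdot X_0+\sum_{k=0}^{n-1}h_k\cdot(X_{t_{k+1}}-X_{t_k}),\qquad 0\leq t_0\leq\dots\leq t_n\leq t,
\end{equation}
where the times are deterministic, $h$ is $\F_0$-measurable, $h_k$ is $\F_{t_k}$-measurable, and all these coefficients take values in $[-1,1]^d$. Up to null sets, these are the variables $(H\bullet X)_t$ of \cite{kiiski}, written on a partition common to all coordinates. Given a family $\cS\subset\PP(\D)$, we put
\[
\gamma_t(c):=\sup_{P\in\cS}\,\sup_{G\in\cG_t}P[|G|>c],\qquad t\in I,\ c>0.
\]
Stricker's condition on $\cS$ reads
\begin{equation}
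\label{ut}\tag{UT}
\lim_{c\to\infty}\gamma_t(c)=0,\qquad\forall t\in I.
\end{equation}
We call $Q\in\PP(\D)$ a \emph{semimartingale measure} if $X$ is an $(\F_t)_{t\in I}$-semimartingale under $Q$. The Bichteler-Dellacherie-Mokobodzki theorem \cite[VIII.80]{dm} states that this holds if and only if the singleton $\{Q\}$ satisfies \eqref{ut}; for $I=[0,\infty]$, see also Remark~\ref{rem:infty}. As in \cite{kiiski}, we take this characterization as known. It enters only in the last line of the proof.

Tail bounds pass to limits. Namely, on any probability space,
\begin{equation}
\label{eq:fatou}
Z_j\to Z\text{ in probability}\quad\implies\quad P[|Z|>c]\leq\liminf_{j\to\infty}P[|Z_j|>c].
\end{equation}

\subsection{Topologies on the measures}
\label{sec:classical}

Let $\tau$ be a topology on $\D$ with Borel $\sigma$-algebra $\F_T$. The \emph{weak${}^*$ topology} on $\PP(\D)$ is generated by the maps $Q\mapsto E_Q[f]$, where $f$ is bounded and $\tau$-continuous. We write $[\cS]_{seq}$ for the set of weak${}^*$ limits of sequences in $\cS$.

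The Meyer-Zheng topology $MZ$ is given by a separable metric $\rho$. Convergence for $\rho$ means convergence in Lebesgue measure on bounded intervals, together with convergence at $T$ if $T\in I$. For $\tau=MZ$, we call the weak${}^*$ topology the \emph{$\rho$-weak topology}, and we write $\overline{\cS}$ for the $\rho$-weak closure of $\cS$.

We use the following facts about the weak topology on the Borel probability measures of a separable metric space; see \cite[Sections~2, 5 and~6]{billingsley}. None of them requires completeness.
\begin{enumerate}[(a)]
\item \emph{Prokhorov's theorem.} The weak topology is metrizable. A family has compact closure if, for each $\eta>0$, some compact set has mass at least $1-\eta$ under all its members.
\item \emph{The portmanteau theorem.} If $f$ is bounded and lower semicontinuous, then $Q\mapsto E_Q[f]$ is lower semicontinuous.
\end{enumerate}
We also use \emph{Tietze's theorem}: a continuous $[-1,1]$-valued function on a closed subset of a metric space has a continuous $[-1,1]$-valued extension to the whole space.

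\section{Main result}
\label{sec:main}

The following assumption is in force from now on.

\begin{assumption}
\label{ass}
The topology $\tau$ on $\D$ satisfies $MZ\subset\tau\subset S$.
\end{assumption}

The first assertion below is \cite[Theorem~3.2]{kiiski}. The proof is given in Section~\ref{sec:final}.

\begin{theorem}
\label{thm}
Suppose that Assumption~\ref{ass} holds and that $\cS\subset\PP(\D)$ satisfies \eqref{ut}. Then $[\cS]_{seq}$ is compact and sequentially compact in the weak${}^*$ topology, and all its elements are semimartingale measures.

More precisely, $[\cS]_{seq}=\overline{\cS}$, this set satisfies \eqref{ut}, and its weak${}^*$ topology is the metrizable $\rho$-weak topology.
\end{theorem}

In \cite{kiiski}, the topology $\tau$ is also assumed to be regular. Our proof makes no use of this.

\section{Auxiliary results and the proof of Theorem~\ref{thm}}
\label{sec:proofs}

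Section~\ref{sec:weak} reduces the topological assertions to tightness. Section~\ref{sec:st} establishes stability and tightness, and Section~\ref{sec:final} concludes.

\subsection{Weak${}^*$ topology}
\label{sec:weak}

A sequentially $\tau$-compact set is $\rho$-compact, since $MZ\subset\tau$. In particular, it is $\rho$-closed and belongs to $\F_T$.

\begin{lemma}
\label{lem:transfer}
Suppose that, for every $\eta>0$, there is a sequentially $\tau$-compact set $K$ with $P[K]\geq1-\eta$ for all $P\in\cS$. Then the weak${}^*$ and $\rho$-weak topologies agree on $\overline{\cS}$, this set is compact and metrizable, and $\overline{\cS}=[\cS]_{seq}$.
\end{lemma}

\begin{proof}
By Prokhorov's theorem, $\overline{\cS}$ is $\rho$-weakly compact and metrizable. For $\eta$ and $K$ as in the statement, the portmanteau theorem gives
\begin{equation}
\label{eq:mass}
Q[\D\setminus K]\leq\eta,\qquad\forall Q\in\overline{\cS}.
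\end{equation}
Let $f$ be $\tau$-continuous with $|f|\leq1$. If $\omega_j\to\omega$ in $(K,\rho)$, then every subsequence has a further subsequence that converges for $\tau$. Its limit is also a $\rho$-limit, so it equals $\omega$. Hence $f(\omega_j)\to f(\omega)$, and $f|_K$ is $\rho$-continuous. By Tietze's theorem, $f=g$ on $K$ for some $\rho$-continuous $g:\D\to[-1,1]$, and \eqref{eq:mass} yields
\[
\sup_{Q\in\overline{\cS}}\big|E_Q[f]-E_Q[g]\big|\leq2\eta.
\]
Thus $Q\mapsto E_Q[f]$ is $\rho$-weakly continuous on $\overline{\cS}$, as a uniform limit of such functions. Since the weak${}^*$ topology contains the $\rho$-weak one, the two agree on $\overline{\cS}$.

Every point of $\overline{\cS}$ is a $\rho$-weak limit of a sequence in $\cS$, and hence a weak${}^*$ limit of that sequence. Conversely, every weak${}^*$ limit is a $\rho$-weak limit.
\end{proof}

\subsection{Stability and tightness}
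\label{sec:st}

\subsubsection{Stability}

The next estimate holds for an arbitrary family $\cS\subset\PP(\D)$.

\begin{proposition}
\label{pro:stable}
Let $Q\in\overline{\cS}$, $t\in I$ and $c>0$. For every $G\in\cG_t$ with $h=0$ in \eqref{eq:G}, we have
\begin{equation}
\label{eq:stable}
Q[|G|>c]\leq\gamma_{t\oplus2}(c).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Continuous coefficients.} We first prove \eqref{eq:stable} for those $G\in\cG_{t\oplus1}$ in which $h=0$ and each $h_k$ is a continuous $[-1,1]^d$-valued function of finitely many $X_r$, $r\leq t_k$. For $u\in[0,1]$, let $G_u$ be obtained from $G$ by replacing every $X_r$ with $X_{r\oplus u}$, in the coefficients as well as in the increments. The shift preserves the order of times, so $G_u\in\cG_{t\oplus2}$. Moreover, $G_u(\omega)$ is right-continuous in $u$, and hence jointly measurable. Put
\[
\Phi_\delta(\omega):=\lambda\big[u:|G_{\delta u}(\omega)|>c\big],\qquad 0<\delta\leq1.
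\]
Let $\omega_j\to\omega$ for $\rho$. For each $r\in I$, the functions $u\mapsto\omega_j(r\oplus\delta u)$ converge in $\lambda$-measure to $u\mapsto\omega(r\oplus\delta u)$; where $r\oplus\delta u=T$, this is the convergence of the terminal values. Since $G$ is a continuous function of finitely many $X_r$, we get $G_{\delta u}(\omega_j)\to G_{\delta u}(\omega)$ in $\lambda$-measure. By \eqref{eq:fatou}, $\Phi_\delta$ is lower semicontinuous for $\rho$. The portmanteau theorem and Fubini's theorem now give
\[
\begin{split}
(Q\otimes\lambda)\big[(\omega,u):|G_{\delta u}(\omega)|>c\big]&=E_Q[\Phi_\delta]\leq\sup_{P\in\cS}E_P[\Phi_\delta]\\
&=\sup_{P\in\cS}\int_0^1P[|G_{\delta u}|>c]\,du\leq\gamma_{t\oplus2}(c).
\end{split}
\]
As $\delta\downarrow0$, we have $G_{\delta u}(\omega)\to G(\omega)$ for all $(\omega,u)$. So \eqref{eq:stable} follows from \eqref{eq:fatou}.

\emph{General coefficients.} Let $G\in\cG_t$ with $h=0$. By right-continuity, $G$ is the pointwise limit, as $\delta\downarrow0$, of
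\[
G^\delta:=\sum_{k=0}^{n-1}h_k\cdot(X_{t_{k+1}\oplus\delta}-X_{t_k\oplus\delta}),\qquad 0<\delta\leq1.
\]
The coefficient $h_k$ is $\F^o_{t_k\oplus\delta}$-measurable. It is therefore an $L^1(Q)$-limit of continuous functions of finitely many $X_r$, $r\leq t_k\oplus\delta$. Indeed, the cylinder sets form a generating algebra, and the bounded continuous functions are dense in $L^1$ of any Borel probability measure on a Euclidean space. By truncation, the approximations can be taken with values in $[-1,1]^d$. Thus $G^\delta$ is a limit in $Q$-probability of integrals of the first kind. By \eqref{eq:fatou}, the bound \eqref{eq:stable} passes to $G^\delta$ and then to $G$.
\end{proof}

\subsubsection{Tightness}

We describe compact sets by the number of steps needed to approximate their elements. Write $I_m:=I\cap[0,m)$, for $m\in\N$.

\begin{definition}
\label{def:K}
Given positive integers $N=(N_m)_{m\geq0}$, let $K_N$ be the set of all $\omega\in\D$ with the following property. For every $m\in\N$, there is a step function
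\begin{equation}
\label{eq:step}
v=\sum_{k=0}^{N_m}a_k\one_{[s_k,\infty)},\qquad a_k\in\R^d,\quad|a_k|\leq N_m,\quad 0\leq s_k\leq m\wedge T,
\end{equation}
such that $|\omega-v|\leq1/m$ on $I_m$. If $\infty\in I$, we also require $|\omega(\infty)|\leq N_0$.
\end{definition}

Lemma~\ref{lem:compact} shows that each $K_N$ is sequentially $S$-compact. In particular, it is measurable.

\begin{proposition}
\label{pro:tight}
If $\cS$ satisfies \eqref{ut}, then, for every $\eta>0$, there is a sequence $N$ such that $P[K_N]\geq1-\eta$ for all $P\in\cS$.
\end{proposition}

\begin{proof}
Fix $P\in\cS$ and a finite $t>0$ in $I$.

\emph{Stopping times.} The bound $P[|G|>c]\leq\gamma_t(c)$ remains true if the times in \eqref{eq:G} are replaced by stopping times $\sigma_0\leq\dots\leq\sigma_n\leq t$, with $\F_{\sigma_k}$-measurable $h_k$. Indeed, round the $\sigma_k$ up to a finite partition of $[0,t]$. The result is an element of $\cG_t$, whose coefficient at a partition point $r$ is $\sum_kh_k\one_{\{\sigma_k\leq r<\sigma_{k+1}\}}$. By right-continuity, it converges pointwise to $G$ as the mesh tends to zero, and \eqref{eq:fatou} applies. The random times used below are stopping times, because the paths and the filtration are right-continuous.

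\emph{The supremum.} Let $c\in\N$, $X^*:=\sup_{s\leq t}|X_s|$ and $\sigma:=t\wedge\inf\{s:|X_s|>c\}$. On $\{X^*>c\}$, we have $|X_\sigma|\geq c$. Each coordinate $X^i_\sigma=X^i_0+(X^i_\sigma-X^i_0)$ is an integral of the kind just considered, so
\begin{equation}
\label{eq:sup}
P[X^*>c]\leq d\,\gamma_t\big(\tfrac{c}{2d}\big).
\end{equation}

\emph{The number of steps.} Let $m\in\N$ and $n:=4c^2m^2$. Put $\sigma_0:=0$ and
\[
\sigma_{k+1}:=t\wedge\inf\{s>\sigma_k:|X_s-X_{\sigma_k}|>1/m\},\qquad\Delta_k:=X_{\sigma_{k+1}}-X_{\sigma_k}.
\]
Let $G:=\sum_{k<n}h_k\cdot\Delta_k$, where $h_k:=-c^{-1}X_{\sigma_k}\one_{\{|X_{\sigma_k}|\leq c\}}$. On $\{X^*\leq c,\ \sigma_n<t\}$, right-continuity gives $|\Delta_k|\geq1/m$ for all $k<n$. Expanding the square, we find on this event that
\[
4c^2\leq\sum_{k<n}|\Delta_k|^2=|X_{\sigma_n}|^2-|X_0|^2-2\sum_{k<n}X_{\sigma_k}\cdot\Delta_k\leq c^2+2cG,
\]
and so $G>c$. Hence the event has probability at most $\gamma_t(c)$. With \eqref{eq:sup}, we obtain
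\begin{equation}
\label{eq:good}
P[X^*\leq c,\ \sigma_n=t]\geq1-(d+1)\,\gamma_t\big(\tfrac{c}{2d}\big).
\end{equation}
On the event in \eqref{eq:good}, the step function
\[
v:=X_0\one_{[0,\infty)}+\sum_{k<n}\Delta_k\one_{[\sigma_{k+1},\infty)}
\]
equals $X_{\sigma_k}$ on $[\sigma_k,\sigma_{k+1})$ and $X_t$ at $t$. So $|X-v|\leq1/m$ on $[0,t]$, and the $n+1$ coefficients of $v$ have norm at most $2c\leq n$.

\emph{Choice of $N$.} For each $m\in\N$, take $t=m\wedge T$. By \eqref{ut}, choose $c$, independently of $P$, so that the right-hand side of \eqref{eq:good} is at least $1-2^{-m-1}\eta$, and set $N_m:=4c^2m^2$. If $\infty\in I$, the coordinates of $X_\infty$ belong to $\cG_\infty$, so we can choose $N_0$ with $P[|X_\infty|>N_0]\leq\eta/2$ for all $P\in\cS$. Otherwise set $N_0:=1$. Adding the exceptional probabilities gives $P[\D\setminus K_N]\leq\eta$.
\end{proof}

\subsection{The proof of the main result}
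\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm}]
The sets $K_N$ are sequentially $\tau$-compact, by Lemma~\ref{lem:compact} and the inclusion $\tau\subset S$. So Proposition~\ref{pro:tight} verifies the hypothesis of Lemma~\ref{lem:transfer}. Consequently, $[\cS]_{seq}=\overline{\cS}$, and the weak${}^*$ topology of this set is its compact metrizable $\rho$-weak topology. In particular, the set is sequentially weak${}^*$ compact.

It remains to check \eqref{ut} for $\overline{\cS}$. Since $X_0$ is bounded on each $K_N$, \eqref{eq:mass} shows that the terms $h\cdot X_0$ in \eqref{eq:G} are bounded in probability, uniformly over $h$ and $Q\in\overline{\cS}$. For each $t\in I$, Proposition~\ref{pro:stable} gives the same for the remaining sums in \eqref{eq:G}. Thus $\overline{\cS}$ satisfies \eqref{ut}, and so each of its elements is a semimartingale measure.
\end{proof}

\begin{remark}
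\label{rem:infty}
For $I=[0,\infty]$, a path in the product space $\D$ need not have a left limit at infinity. This causes no difficulty in the characterization of semimartingale measures. Suppose that $\cS=\{Q\}$ satisfies \eqref{ut}. In \eqref{eq:good}, bound $\gamma_t$ by $\gamma_\infty$, and let first $t$ and then $c$ tend to infinity. It follows that, for each $m$, almost every path makes only finitely many of the successive moves of size $1/m$. So $X_{\infty-}$ exists $Q$-almost surely, and a deterministic change of time reduces the characterization to a finite horizon.
\end{remark}

\section{Compact sets in the $S$-topology}
\label{sec:compact}

The remaining lemma uses only Definition~\ref{def:K} and the definition of $S$-convergence.

\begin{lemma}
\label{lem:compact}
Every sequence in $K_N$ has a subsequence that is $S$-convergent to an element of $K_N$.
\end{lemma}

\begin{proof}
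Let $(\omega_j)$ be a sequence in $K_N$. For each $m$, let $v^m_j$ be a step function \eqref{eq:step} associated with $\omega_j$, with parameters $a^m_{k,j}$ and $s^m_{k,j}$. By the Bolzano-Weierstrass theorem and a diagonal argument, we may pass to a subsequence along which
\[
a^m_{k,j}\to a^m_k\quad\text{and}\quad s^m_{k,j}\to s^m_k,\qquad\text{for all }m\text{ and }k,
\]
and along which $\omega_j(\infty)$ converges if $\infty\in I$. Let $v^m$ be the step function \eqref{eq:step} with the limiting parameters.

Let $L$ consist of the times in $(0,T)$ that differ from all the $s^m_k$, together with $T$ if $T<\infty$. Then $I\setminus L$ is countable. For $t\in L$ and fixed $m$ and $k$, the inequalities $s^m_{k,j}\leq t$ and $s^m_k\leq t$ are equivalent for large $j$; for $t=T$, both always hold. Hence, for $t\in L$ and every continuous $f:[0,t]\to\R$,
\begin{equation}
\label{eq:atoms}
\int_{[0,t]}f\,dv^m_j=\sum_{k:\,s^m_{k,j}\leq t}a^m_{k,j}\,f(s^m_{k,j})\longrightarrow\int_{[0,t]}f\,dv^m,\qquad\text{as }j\to\infty.
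\end{equation}
With $f=1$, we get $v^m_j\to v^m$ pointwise on $L$.

For $l\geq m$, comparison with $\omega_j$ gives $|v^m_j-v^l_j|\leq1/m+1/l$ on $I_m$. So $|v^m-v^l|\leq1/m+1/l$ on $I_m\cap L$ and, by right-continuity, on all of $I_m$. Thus $(v^l)$ converges uniformly on each $I_m$ to a c\`adl\`ag path $\omega$, and $|\omega-v^m|\leq1/m$ on $I_m$. If $\infty\in I$, put $\omega(\infty):=\lim_j\omega_j(\infty)$. Then $\omega\in K_N$.

Given $t\in L$ and $\varepsilon>0$, take $m>\max\{t,1/\varepsilon\}$. On $[0,t]$, the functions $v^m_j$ and $v^m$ are within $\varepsilon$ of $\omega_j$ and $\omega$, respectively, and they satisfy \eqref{eq:atoms}. This is the definition of $S$-convergence on $[0,t]$. To conclude, take $t=T$ if $T<\infty$, and otherwise let $t$ run through a sequence in $L$ that increases to infinity.
\end{proof}

\appendix
\section{Appendix: topologies on the Skorokhod space}
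\label{sec:app}

\subsection{The $S$-topology}

The definitions are Jakubowski's \cite{j97}, \cite{j18}. For $0<t<\infty$, a c\`adl\`ag function $v$ of finite variation on $[0,t]$ is identified with the $\R^d$-valued measure $dv$ given by $dv([0,s])=v(s)$. A sequence $(\omega_j)$ is \emph{$S$-convergent to $\omega$ on $[0,t]$} if, for every $\varepsilon>0$, there are such functions $v_j$ and $v$ with
\[
\sup_{[0,t]}|\omega_j-v_j|\leq\varepsilon\quad\forall j,\qquad\sup_{[0,t]}|\omega-v|\leq\varepsilon,\qquad\int_{[0,t]}f\,dv_j\to\int_{[0,t]}f\,dv,
\]
for all continuous $f:[0,t]\to\R$. It is equivalent to require this for each coordinate.

If $T<\infty$, $S$-convergence in $\D$ means $S$-convergence on $[0,T]$. If $T=\infty$, it means $S$-convergence on $[0,t]$ for all $t$ in some sequence that increases to infinity, together with $\omega_j(\infty)\to\omega(\infty)$ if $\infty\in I$. For $\infty\notin I$, a set is $S$-closed if it contains the limits of its $S$-convergent sequences. For $I=[0,\infty]$, one takes the product with the Euclidean topology. In every case, an $S$-convergent sequence converges in the $S$-topology.

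\subsection{The Meyer-Zheng topology}

The pseudo-path topology of Meyer and Zheng is the topology of convergence in measure \cite[Lemma~1]{mz}. As in \cite{kiiski}, convergence of the terminal value is added when $T\in I$. Thus $MZ$ is given by the metric
\[
\rho(\omega,\omega'):=\int_0^T\big(1\wedge|\omega(s)-\omega'(s)|\big)e^{-s}\,ds+\big(1\wedge|\omega(T)-\omega'(T)|\big),
\]
where the last term is omitted for $I=[0,\infty)$. The space $(\D,\rho)$ is separable, as a subspace of $L^0(e^{-s}ds;\R^d)\times\R^d$.

Its Borel $\sigma$-algebra is $\F_T$. Indeed, balls belong to $\F_T$ by Fubini's theorem, and $\arctan X^i_t$ is the pointwise limit, as $\delta\downarrow0$, of the $\rho$-continuous functions $\int_0^1\arctan X^i_{t\oplus\delta u}\,du$. The $S$-topology is weaker than Skorokhod's $J^1$-topology \cite{j97}, \cite{j18}, whose Borel $\sigma$-algebra is also $\F_T$. So every topology in Assumption~\ref{ass} has Borel $\sigma$-algebra $\F_T$, and the weak${}^*$ topology in Theorem~\ref{thm} is well defined.

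\end{document}
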